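\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}[theorem]{Result}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Db}{\overline{\mathbb{D}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\zb}{\bar z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cur}{\mathscr{C}}
\newcommand{\ann}{\mathcal{A}}
\newcommand{\hull}[1]{\widehat{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Polynomial convexity at degenerate CR singularities]{Local polynomial convexity and the Maslov-type index at degenerate CR singularities in $\mathbb{C}^2$}
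\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Polynomially convex, CR singularity, Maslov-type index, polynomial hull, analytic disc}
\subjclass[2020]{Primary: 32E20; Secondary: 30E10, 32V40}

\begin{abstract}
Let $M_t=\{w=(z+t\zb)^k+o(|z|^k)\}\subset\C^2$. For every $k$ we prove that $M_t$ is locally polynomially convex at the origin if $t>1$, and is not if $0<t<1$. This was conjectured by Gorai for $k=3$ and by Gorai, Karak and Mondal in general. We also find the exact value of $t$ at which the local hull ceases to be a neighbourhood of the origin.

More generally, a $C^2$ surface is never locally polynomially convex at an isolated CR singularity of positive Maslov-type index. The converse holds at every nonparabolic singularity of order at most four, and it fails in each higher order. It holds in all orders when the leading term is real valued, which proves a conjecture of Bharali.
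\end{abstract}
\maketitle

\section{Introduction and statement of results}

For a compact set $X\subset\C^2$, let $\hull X$ be the set of points $x$ such that $|P(x)|\le\max_X|P|$ for all holomorphic polynomials $P$. One calls $X$ \emph{polynomially convex} when $\hull X=X$. A real surface is \emph{locally polynomially convex} at a point when it meets some closed ball about that point in a polynomially convex set. By Wermer \cite{We}, this can fail only at a \emph{CR singularity}, a point where the tangent plane is a complex line.

Near such a point the surface is a graph $M=\{w=f(z)\}$. Put
\[
X_r=\{(z,f(z)):|z|\le r\}.
\]
Local polynomial convexity at the origin means that $X_r$ is polynomially convex for small $r$. If the singularity is isolated, its \emph{Maslov-type index} is the winding number of $f_{\zb}$ along small circles about $0$ \cite[Lemma 8]{F2}. We say that the singularity has \emph{order} $k\ge2$ if
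\begin{equation}\label{eq:M}
f\in C^k,\qquad f(z)=p(z)+o(|z|^k),
\end{equation}
where $p$ is a nonholomorphic homogeneous polynomial of degree $k$ in $z,\zb$. It is \emph{nonparabolic} if $p_{\zb}$ vanishes only at $0$. The graph of $p$ is denoted by $S$.

For $k=2$, Bishop \cite{Bi} and Forstneri\v c--Stout \cite{FS} showed that a nonparabolic point is locally polynomially convex exactly when its index is not positive. Parabolic points were studied by J\"oricke \cite{J}. For $k\ge3$, Wiegerinck \cite{Wi} constructed analytic discs at points of positive index under a subharmonicity assumption. He also found points of negative index with nontrivial hull. Bharali \cite{Bh} treated positive index when $p$ is real valued, and conjectured that the index criterion holds for all such nonparabolic points.

Building on work of Thomas \cite{T}, Gorai \cite{G} singled out the family
\[
M_t:\ w=(z+t\zb)^k+o(|z|^k),\qquad S_t:\ w=(z+t\zb)^k,\qquad t>0,
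\]
always understood in the sense of \eqref{eq:M}. His normal form $w=z^2\zb+tz\zb^2+\frac{t^2}3\zb^3+o(|z|^3)$ becomes the case $k=3$ under $w\mapsto3tw+z^3$. The best ranges known to us are the following.

\begin{result}[Gorai \cite{G}; Gorai--Karak--Mondal \cite{GKM}]
Let $k\ge3$.
\begin{itemize}
\item[(i)] $M_t$ is locally polynomially convex at $0$ if $t>1/\sin(\pi/k)$. For $k=3$, the model $S_t$ is so if $t>\sqrt{(15-\sqrt{33})/8}$.
\item[(ii)] $M_t$ is not locally polynomially convex at $0$ if $t<1/(k-2)$. For $k=4$, the model $S_t$ is not if $\sin(\pi/4)\le t<1$.
\item[(iii)] The local hull of $M_t$ contains a ball about $0$ if $t<\min\{\sin(\pi/k),1/(k-2)\}$.
\end{itemize}
\end{result}

It is conjectured in \cite{G} for $k=3$, and in \cite{GKM} for all $k$, that the transition takes place at $t=1$. Our first theorem proves this.

\begin{theorem}\label{thm:main}
Let $k\ge2$.
\begin{itemize}
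\item[(i)] If $t>1$, then for small $r$ the set $X_r\subset M_t$ is polynomially convex, and every continuous function on it is a uniform limit of polynomials.
\item[(ii)] If $0<t<1$, then $\hull{X_r}\setminus X_r$ contains an analytic disc for every small $r$.
\item[(iii)] Among the real-analytic surfaces $M_1$ with an isolated CR singularity at $0$, some are locally polynomially convex at $0$ and some are not.
\end{itemize}
\end{theorem}

Part (ii) is a case of the next theorem, which assumes nothing about a leading term. Here $\D$ is the unit disc and $\T$ is its boundary.

\begin{theorem}\label{thm:pos}
Let $f$ be $C^2$ near $\Db$. Suppose that $f_{\zb}$ has no zero on $\T$ and has winding number $j\ge1$ along $\T$. Then for every small $\delta>0$ there are a nonempty open set $\Omega\Subset\D$ and a function $g\in C(\overline\Omega)$, holomorphic in $\Omega$, such that
\[
g=f\ \text{ on }\partial\Omega,\qquad \max_{\overline\Omega}|g-f|=\delta .
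\]
In particular, no $C^2$ surface in $\C^2$ is locally polynomially convex at an isolated CR singularity of positive index.
\end{theorem}

In the opposite direction, higher order terms do no harm.

\begin{theorem}\label{thm:stab}
Let $M$ have a nonparabolic CR singularity of order $k$ at $0$. If $S$ is locally polynomially convex at $0$, then so is $M$.
\end{theorem}

Gorai \cite{G} asks whether local polynomial convexity at nonparabolic points can be characterized, and in particular what happens for cubic terms outside his family. The next theorem settles all cubic and quartic terms, and determines the orders in which the index gives the answer.

\begin{theorem}\label{thm:index}
Let $M$ have a nonparabolic CR singularity of order $k$ and index $j$ at $0$. Suppose that
\begin{itemize}
\item[(a)] $k\le4$, or
\item[(b)] $p$ is real valued.
\end{itemize}
Then $M$ is locally polynomially convex at $0$ if and only if $j\le0$.

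For each $k\ge5$ and all $t<1$ close to $1$, the surface $w=\zb^{k-3}(z+t\zb)^3$ is nonparabolic of index $5-k\le0$ and is not locally polynomially convex at $0$.
\end{theorem}

Case (b) is Bharali's conjecture \cite[Section 1]{Bh}. Our last theorem concerns the size of the hull. For $k\ge3$ put
\[
t_k=\begin{cases}\cos(\pi/k),&k\text{ even},\\ \cos(\pi/2k),&k\text{ odd}.\end{cases}
\]

\begin{theorem}\label{thm:ball}
Let $k\ge3$ and $0<t<1$.
\begin{itemize}
\item[(i)] If $t<t_k$, then for $M_t$ the hull $\hull{X_r}$ contains a ball about $0$ for every small $r$.
\item[(ii)] If $t>t_k$, then for $M_t$ it contains no ball about $0$ when $r$ is small. For $S_t$ this also holds at $t=t_k$.
\item[(iii)] If $k=3$ and $t\ge t_3=\sqrt3/2$, then the hull of any compact subset of $S_t$ has Lebesgue measure zero.
\end{itemize}
\end{theorem}

Together with Remark~\ref{rem:crit}, this answers the questions in \cite{G} about balls and interior points in the hull for $\sqrt3/2\le t<1$.

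We comment on the methods and their sources.
\begin{itemize}
\item Theorem~\ref{thm:pos} comes from a nonlinear $\bar\partial$-equation whose solutions are holomorphic away from a thin tube around the graph. Equations of this kind occur in Chirka's generalized Hartogs lemma; see \cite{CR}. We add a boundary condition that confines the solutions to the tube near $\T$.
\item Theorem~\ref{thm:stab} repeats at every scale the stability argument for totally real sets of Forstneri\v c \cite{F1} and L\o w--Wold \cite{LW}.
\item The convexity results use neither unions of planes nor Kallin's lemma. They rest on Lemma~\ref{lem:key}, a localized form of the approximation theorems for sense-reversing functions of Preskenis \cite{Pr} and Duval \cite{D}; see also \cite{OP}. Its proof combines Wermer's argument \cite{We} with Oka's continuity principle.
\item The link between loops of the curve $\cur$ defined below and discs through the singularity is due to Wiegerinck \cite{Wi}. The deformation step in Theorem~\ref{thm:ball}(i) follows Forstneri\v c \cite{F2}.
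\end{itemize}

Section~\ref{s:prelim} gathers the tools. Theorems~\ref{thm:pos} and \ref{thm:stab} are proved in Section~\ref{s:pos}. Section~\ref{s:sectors} develops approximation on sectors, which is applied in Section~\ref{s:cvx} to Theorems~\ref{thm:main} and \ref{thm:index}. Section~\ref{s:hull} treats the hull, and Section~\ref{s:q} lists what remains open.

\section{Preliminaries}\label{s:prelim}

We use the theorems of Runge and Mergelyan freely. We also use the fact that $X$ is polynomially convex if the polynomials are dense in $C(X)$. For this and for the next result, see \cite{St}.

\begin{result}[Rossi]\label{res:rossi}
Let $X\subset\C^n$ and $E\subset\hull X$ be compact, and let $bE$ be the boundary of $E$ relative to $\hull X$. If $g$ is holomorphic near $E$, then $|g|$ attains its maximum over $E$ on $bE\cup(E\cap X)$.
\end{result}

Consequently, a $C^2$ function with positive definite Levi form at a point $x_0\in\hull X\setminus X$ cannot have a local maximum on $\hull X$ at $x_0$. Otherwise Taylor's formula would give a quadratic polynomial $Q$ with $Q(x_0)=0$ and $\re Q\le-c|x-x_0|^2$ on $\hull X$ near $x_0$, and $e^Q$ would violate Result~\ref{res:rossi}.

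\begin{result}[Bharali {\cite[Section 1]{Bh}}]\label{res:flat}
If $p$ is real valued and nonparabolic, with index at most $0$, then $S$ is locally polynomially convex at $0$.
\end{result}

\begin{result}[Graves \cite{Gr}]\label{res:graves}
For each surjective bounded linear map $L$ between Banach spaces there is $\gamma>0$ with the following property. If $\mathcal F$ is $C^1$ on a ball $B(x_0,\rho)$ and $\|D\mathcal F-L\|\le\gamma$ there, then the image of $\mathcal F$ contains $B(\mathcal F(x_0),\gamma\rho)$.
\end{result}

The following barrier will be used twice.

\begin{lemma}\label{lem:barrier}
Let $0<r_0<r_1<1$, let $\ann=\{r_0\le|z|\le1\}$, and let $c,C>0$. There are $\delta_0>0$ and a nonnegative $b\in C^2(\ann)$, with $b=0$ for $|z|\ge r_1$ and $b>\delta_0^2$ for $|z|=r_0$, such that the following holds. If $\varphi\in C^2(\ann)$ satisfies $|\varphi_{\zb}|\ge c$ and $|\varphi_{z\zb}|\le C$, then
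\[
u(z,w)=|w-\varphi(z)|^2-b(z)
\]
has positive definite Levi form wherever $|w-\varphi(z)|\le\delta_0$.
\end{lemma}

\begin{proof}
On a vector $(\alpha,\beta)$ the Levi form equals
\[
|\beta-\varphi_z\alpha|^2+\Big(|\varphi_{\zb}|^2-2\re\big(\overline{(w-\varphi)}\,\varphi_{z\zb}\big)-b_{z\zb}\Big)|\alpha|^2 .
\]
Take $b=\eta\max(r_1-|z|,0)^3$ with $\eta>0$ so small that $b_{z\zb}\le c^2/4$. Then choose $\delta_0$ with $2C\delta_0\le c^2/4$ and $\delta_0^2<\eta(r_1-r_0)^3$.
\end{proof}

\subsection{Rescaling and the index}
For $f$ as in \eqref{eq:M}, put $f_\eps(z)=\eps^{-k}f(\eps z)$. By Taylor's theorem, $f_\eps\to p$ in $C^k$ on compact sets as $\eps\to0$. The linear map $(z,w)\mapsto(\eps z,\eps^kw)$ takes the graph of $f_\eps$ over $\Db$ onto $X_\eps$.

Write $z=\rho e^{i\theta}$ and
\[
p(z)=z^kq(\zb/z)=z^k\cur(\theta),\qquad \cur(\theta)=q(e^{-2i\theta}),
\]
where $q$ is a polynomial of degree at most $k$. Then $p_{\zb}=z^{k-1}q'(\zb/z)$. So the singularity is nonparabolic exactly when $q'\ne0$ on $\T$. In that case $M$ and $S$ both have index
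\begin{equation}\label{eq:index}
j=k-1-2N,
\end{equation}
where $N$ is the number of zeros of $q'$ in $\D$, counted with multiplicity (compare \cite[Lemma 2.5]{Bh}).

\section{Proofs of Theorem~\ref{thm:pos} and Theorem~\ref{thm:stab}}\label{s:pos}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
On $\T$ the function $z^{-j}f_{\zb}$ has a continuous argument. Choose a holomorphic polynomial $Q$ such that $\im Q$ differs from this argument by less than $\pi/2$. Put $E=z^{j-1}e^Q$, which is entire because $j\ge1$, and put $\varphi=f/E$. Then
\begin{equation}\label{eq:sign}
\re(\zb\,\varphi_{\zb})>0\quad\text{on }\T .
\end{equation}
Choose $r_0$ so that $\varphi_{\zb}\ne0$ on $\ann=\{r_0\le|z|\le1\}$, and fix $r_1\in(r_0,1)$. Take $b$ and $\delta_0$ from Lemma~\ref{lem:barrier}. Choose $L$ with $1/L\le|E|\le L$ on $\ann$, and fix $0<\delta\le\delta_0/L$.

\smallskip\noindent\emph{Step 1: an approximate solution.}
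Let $\eps>0$. Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,\eps/2]$ and to $1$ on $[\eps,\infty)$. For bounded $h$ on $\D$ put
\[
\mathcal Kh(z)=\frac1\pi\int_\D\frac{h(\zeta)}{z-\zeta}\,dA(\zeta),\qquad
Th(z)=\mathcal Kh(z)+\overline{\mathcal Kh(1/\zb)} .
\]
The operator $T$ is bounded from $L^\infty(\D)$ to the H\"older space $C^{1/2}(\Db)$. Moreover $(Th)_{\zb}=h$ in $\D$, and $Th$ is real on $\T$. For $\phi\in C(\Db)$ put
\[
v[\phi]=\frac{\delta Ee^\phi}{\max_{\Db}|Ee^\phi|},\qquad
\mathcal N(\phi)=-T\Big(f_{\zb}\,\frac{\chi(|v[\phi]|)}{v[\phi]}\Big).
\]
The function $\chi(|v|)/v$, extended by $0$ at $v=0$, is bounded and continuous. Hence $\mathcal N$ is a continuous map of $C(\Db)$ into itself with relatively compact range. By Schauder's theorem it has a fixed point $\phi$. The function $v=v[\phi]$ satisfies
\begin{equation}\label{eq:v}
v_{\zb}=-\chi(|v|)f_{\zb}\ \text{ in }\D,\qquad \max_{\Db}|v|=\delta,\qquad v/E>0\ \text{ on }\T,
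\end{equation}
the equation being understood in the sense of distributions. In particular, $f+v$ is holomorphic in $\D\cap\{|v|>\eps\}$.

\smallskip\noindent\emph{Step 2: $v$ is small near $\T$.}
On $\ann$ put $s=v/E$, so that $|s|\le\delta_0$. The function $|s|^2-b$ is positive on $\T$ and negative on $|z|=r_0$. Let $z_0$ be a point where it attains its maximum over $\ann$. We claim that $|v(z_0)|\le\eps$.

Suppose not. Then $G=s+\varphi$ is holomorphic in $\D$ near $z_0$. If $|z_0|<1$, then $|s|^2-b=u(z,G(z))$ is strictly subharmonic near $z_0$ by Lemma~\ref{lem:barrier}, which is impossible at a maximum.

So $z_0\in\T$. Since $\im G=\im\varphi$ is $C^2$ along $\T$, the function $G$ is $C^1$ up to $\T$ near $z_0$, and so is $s$. On $\T$ we have $2\zb s_{\zb}=\partial_\rho s+i\partial_\theta s$. Here $s$ is positive, $\partial_\theta s$ is real, and $s_{\zb}=-\varphi_{\zb}$. By \eqref{eq:sign},
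\[
\partial_\rho\big(|s|^2-b\big)=2s\,\partial_\rho\re s=-4s\re(\zb\,\varphi_{\zb})<0\quad\text{at }z_0 .
\]
This is also impossible at a maximum, and the claim follows.

Thus $|s|^2-b\le L^2\eps^2$ on $\ann$, whence
\begin{equation}\label{eq:small}
|v|\le L^2\eps\quad\text{for }r_1\le|z|\le1 .
\end{equation}

\smallskip\noindent\emph{Step 3: the limit.}
By \eqref{eq:v}, both $v$ and $v_{\zb}$ are bounded independently of $\eps$. Since $v-\mathcal K(v_{\zb})$ is holomorphic, the functions $v$ are equicontinuous on compact subsets of $\D$. By \eqref{eq:small}, along some sequence $\eps\to0$ they converge uniformly on $\Db$ to a function $v_0$. It vanishes for $|z|\ge r_1$, and $\max|v_0|=\delta$.

Put $\Omega=\{v_0\ne0\}$ and $g=f+v_0$. On each compact subset of $\Omega$ we eventually have $|v|>\eps$, so $g$ is holomorphic in $\Omega$. Clearly $g=f$ on $\partial\Omega$.

By the maximum principle, the graph of $g$ over $\Omega$ lies in the hull of the graph of $f$, and the two graphs are disjoint. The last assertion of the theorem follows on applying this to $z\mapsto f(rz)$ for small $r$.
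\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $Y_\eps$ and $Y$ be the graphs of $f_\eps$ and $p$ over $\Db$. By homogeneity, $Y$ is polynomially convex. It therefore has a basis of polynomially convex compact neighbourhoods, so $\hull{Y_\eps}$ lies in any given neighbourhood of $Y$ once $\eps$ is small.

Take $r_0=1/4$ and $r_1=1/2$. Since $p_{\zb}\ne0$ on $\ann$ and $f_\eps\to p$ in $C^2$, Lemma~\ref{lem:barrier} applies to $\varphi=f_\eps$ with $b$ and $\delta_0$ independent of small $\eps$. Hence there is $\eps_0>0$ such that, for $\eps\le\eps_0$, the lemma applies and $|w-f_\eps(z)|\le\delta_0$ on $\hull{Y_\eps}$.

Consider $u=|w-f_\eps(z)|^2-b(z)$ on $\hull{Y_\eps}\cap\{|z|\ge1/4\}$. We have $u\le0$ on $Y_\eps$ and on $|z|=1/4$. A positive maximum elsewhere is excluded by the consequence of Result~\ref{res:rossi} noted above. So $u\le0$, and therefore
\[
\hull{Y_\eps}\cap\{|z|\ge1/2\}\subset Y_\eps .
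\]
Now apply Result~\ref{res:rossi} to $\hull{Y_\eps}\cap\{|z|\le1/2\}$. It shows that this set lies in the hull of $Y_\eps\cap\{|z|\le1/2\}$. In the original coordinates,
\[
\hull{X_\eps}\subset X_\eps\cup\hull{X_{\eps/2}}\qquad(0<\eps\le\eps_0).
\]
By iteration, $\hull{X_\eps}\subset X_\eps\cup\hull{X_{\eps/2^n}}$ for all $n$. The sets $\hull{X_{\eps/2^n}}$ shrink to the origin, so $\hull{X_\eps}=X_\eps$.
\end{proof}

\section{Sense-reversing functions and approximation on sectors}\label{s:sectors}

Let $A$ be a closed subalgebra of $C(K)$ containing $1$. We use Oka's principle in the following elementary form: \emph{in a connected family of elements of $A$ without zeros on $K$, either all are invertible in $A$ or none is.} Indeed, invertibility is an open condition. It is also closed in such a family, because $g\mapsto1/g$ is continuous into $C(K)$ and $A$ is closed.

\begin{lemma}\label{lem:key}
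Let $K\subset\C$ be compact with connected complement. Let $A\subset C(K)$ be a closed subalgebra containing $1$, $z$ and a function $F$. Let $U\subset\C$ be open, connected and unbounded, and put $V=F^{-1}(U)\subset K$. Suppose that $F$ extends to a neighbourhood of $V$ in $\C$ as a $C^1$ function with $|F_{\zb}|>|F_z|$. Then every measure annihilating $A$ is supported in $K\setminus V$.
\end{lemma}

\begin{proof}
For $b\in U$ the set $Z_b=\{a\in K:F(a)=b\}$ is compact and discrete, hence finite. Put
\[
\pi_b(z)=\prod_{a\in Z_b}(z-a),\qquad H_b=\pi_b\,(F-b).
\]
Call $e\in A$ \emph{adapted to} $b$ if $e(a)=\pi_b'(a)F_{\zb}(a)$ for all $a\in Z_b$. The adapted functions form a nonempty convex set. If $e$ is adapted, then near $a\in Z_b$,
\[
\frac{H_b(z)}{e(a)}=|z-a|^2+\frac{F_z(a)}{F_{\zb}(a)}(z-a)^2+o(|z-a|^2).
\]
So near $a$, both $H_b/e(a)$ and $e/e(a)$ lie in a sector $\{|\arg\zeta|\le\beta\}\cup\{0\}$ with $\beta<\pi/2$. Away from $Z_b$, the function $|H_b|$ is bounded below. Hence there is $C$ such that
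\begin{equation}\label{eq:est}
|H_b|+\tau\le C\,|H_b+\tau e|\quad\text{on $K$, for all small }\tau>0 .
\end{equation}
This holds uniformly as $e$ runs along a segment of adapted functions. By Oka's principle, the statement ``$H_b+\tau e$ is invertible in $A$ for all small $\tau>0$'' does not depend on the adapted function $e$. Call $b$ \emph{regular} when it is true. Every $b\in U$ with $|b|>\max_K|F|$ is regular.

We show that regularity is locally constant. Fix $b_0\in U$, and let $a_1(b),\dots,a_m(b)$ be the local inverses of $F$ at the points of $Z_{b_0}$. For $b$ near $b_0$ these points include all of $Z_b$, although some of them may lie outside $K$. Let $\tilde\pi_b=\prod_i(z-a_i(b))$. Let $\tilde e_b$ be the Lagrange polynomial taking the value $\tilde\pi_b'(a_i(b))F_{\zb}(a_i(b))$ at each $a_i(b)$.

Since $F$ is $C^1$, the expansion above holds at $a_i(b)$ uniformly in $b$. So there are a disc $\Delta$ about $b_0$ and $\tau_0>0$ such that the functions
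\[
\tilde\pi_b\,(F-b)+\tau\tilde e_b,\qquad b\in\Delta,\quad0<\tau\le\tau_0,
\]
have no zeros on $K$. Either all of them are invertible or none is. Write $\tilde\pi_b=\pi_b\lambda_b$. The polynomial $\lambda_b$ has no zeros on $K$, so it is invertible in $A$ by Runge's theorem. The displayed function equals $\lambda_b(H_b+\tau\tilde e_b/\lambda_b)$, and $\tilde e_b/\lambda_b$ is adapted to $b$. Thus regularity is constant on $\Delta$. As $U$ is connected, every $b\in U$ is regular.

Let $\mu$ annihilate $A$. Fix $b\in U$ and an adapted $e$. By \eqref{eq:est}, the functions $h_\tau=H_b/(H_b+\tau e)\in A$ converge boundedly to the indicator function of $K\setminus Z_b$. So $\mu|_{Z_b}$ annihilates all polynomials in $z$, and hence is zero.

For $a\in Z_b$ we also have $h_\tau/(z-a)\in A$. By dominated convergence,
\[
\int\frac{d\mu(z)}{z-a}=0\quad\text{whenever}\quad\int\frac{d|\mu|(z)}{|z-a|}<\infty .
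\]
Thus the Cauchy transform of $\mu$ vanishes almost everywhere on $V$. By Runge's theorem it also vanishes off $K$. So it vanishes almost everywhere on the open set $V\cup(\C\setminus K)$, and therefore $\mu$ vanishes on that set.
\end{proof}

For the rest of this section $p$ is nonparabolic. Let $I$ be either a compact interval of length less than $2\pi$ or the whole circle $\mathbb R/2\pi\mathbb Z$. Put
\[
K_I=\{\rho e^{i\theta}:0\le\rho\le1,\ \theta\in I\},
\]
and let $A_I$ be the closure in $C(K_I)$ of the polynomials in $z$ and $p$.

\begin{definition}
A smooth function $\Phi$ without zeros on $I$ \emph{exposes} $\theta^*\in I$ if $(\arg\Phi)'(\theta)<0$ at every $\theta\in I$ for which $\Phi(\theta)/\Phi(\theta^*)>0$.
\end{definition}

By compactness, this property survives a $C^1$-small change of $\Phi$ and a small enlargement of $I$.

\begin{lemma}\label{lem:cut}
Suppose that $A_I$ contains $F=\rho^s\Phi(\theta)$, where $s>0$ and $\Phi$ exposes $\theta^*$. Then there is $\eta>0$ such that every measure annihilating $A_I$ vanishes on $\{\rho>0,\ |\theta-\theta^*|<\eta\}$.
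\end{lemma}

\begin{proof}
The Jacobian of $F$ is $|F_z|^2-|F_{\zb}|^2=s\rho^{2s-2}|\Phi|^2(\arg\Phi)'$. Apply Lemma~\ref{lem:key}, with $U$ a thin open sector around the ray through $\Phi(\theta^*)$.
\end{proof}

When $I$ is an interval, a branch of $z^\eps$ belongs to $A_I$ for each $\eps>0$, by Mergelyan's theorem. Moreover,
\begin{equation}\label{eq:div}
\cur(\theta)\,z^\eps\in A_I .
\end{equation}
To see this, choose $e^{i\theta_0}\notin K_I$. Then $|z|\le C|z-\tau e^{i\theta_0}|$ on $K_I$ for all $\tau>0$. Hence $p\,z^\eps(z-\tau e^{i\theta_0})^{-k}\in A_I$ converges uniformly to $\cur z^\eps$ as $\tau\downarrow0$.

\begin{lemma}\label{lem:geom}
Suppose that $q'$ has at most one zero outside $\Db$, counted with multiplicity. Then for every compact interval $I$ of positive length there is $c\in\C$ such that $\cur-c$ exposes an interior point of $I$.
\end{lemma}

\begin{proof}
Let $\omega=\arg\cur'$ and $\xi=e^{-2i\theta}$. Since $\cur'=-2i\xi q'(\xi)$,
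\[
\omega'=-2-\sum_{q'(a)=0}\Big(1+\frac{1-|a|^2}{|\xi-a|^2}\Big).
\]
Only a zero with $|a|>1$ can make $\omega'$ positive, and then $\max(\omega',0)<(|a|^2-1)/|\xi-a|^2$. This Poisson kernel has mean $1$. So $\int_0^\pi\max(\omega',0)\,d\theta<\pi$.

As $\cur$ has period $\pi$, the tangent directions modulo $\pi$ at points where $\omega'\ge0$ form a set of measure less than $\pi$. Choose a direction outside this set. We may also require it to differ from the tangent directions at the finitely many $\theta\in I$ with $\cur(\theta)\in\cur(\partial I)$. Rotate the plane so that this direction is vertical, and write $\cur=x+iy$. At each critical point of $x$ we then have $-x''/y'=\omega'<0$.

Suppose that $x$ attains its maximum over $I$ at an interior point $\theta^*$. Then $\cur(\theta^*)\notin\cur(\partial I)$. So every $\theta\in I$ with $\cur(\theta)=\cur(\theta^*)$ is an interior maximum of $x$, and satisfies $x'=0$ and $y'<0$. For small $\eta>0$, the horizontal half-line going right from $c=\cur(\theta^*)-\eta$ therefore meets $\cur(I)$ only at $\cur(\theta^*)$. It is crossed there only downwards, so $\cur-c$ exposes $\theta^*$. An interior minimum is treated in the same way after a rotation by $\pi$.

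Otherwise $x$ attains its maximum only at one endpoint, and $x'\ne0$ there. A vertical line slightly to the left of that point meets the curve at exactly one parameter $\theta^*$. This parameter is interior and the crossing is transverse. Take $c$ on the line, on the side of $\cur(\theta^*)$ for which $(\arg(\cur-c))'(\theta^*)<0$.
\end{proof}

\begin{proposition}\label{prop:sector}
Under the hypothesis of Lemma~\ref{lem:geom}, $A_I=C(K_I)$ for every compact interval $I$ of length less than $2\pi$.
\end{proposition}

\begin{proof}
Call $I$ \emph{good} if $A_I=C(K_I)$. Subintervals of good intervals are good. Suppose that some interval is not good, and let $\ell$ be the infimum of the lengths of such intervals. By periodicity, a sequence of them converges to an interval $I^*$ of length $\ell$. We reach a contradiction by finding a good interval $I$ that contains $I^*$ in its interior.

If $I^*=\{\theta_0\}$, choose $c$ with $(\arg(\cur-c))'<0$ on a small interval $I$ about $\theta_0$. For small $\eps$, the function $F=(\cur-c)z^\eps$ lies in $A_I$ by \eqref{eq:div}, and it has negative Jacobian on $K_I\setminus\{0\}$. By Lemma~\ref{lem:key} with $U=\C\setminus\{0\}$, every annihilating measure is supported at $0$. Since it annihilates $1$, it is zero.

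If $\ell>0$, take $c$ and an interior point $\theta^*$ of $I^*$ from Lemma~\ref{lem:geom}. Enlarge $I^*$ slightly to $I$, so that $\cur-c$ still exposes $\theta^*$ and both parts of $I\setminus\{\theta^*\}$ are shorter than $\ell$. Apply Lemma~\ref{lem:cut} to $(\cur-c)z^\eps$ with $\eps$ small. It shows that any $\mu$ annihilating $A_I$ is supported in $K_{I_1}\cup K_{I_2}$, where $I_1$ and $I_2$ are disjoint good intervals.

By Mergelyan's theorem, the function equal to $z$ on $K_{I_1}$ and to $0$ on $K_{I_2}$ is a uniform limit of polynomials. Hence $z\mu|_{K_{I_1}}$ annihilates $A_{I_1}$, and so it is zero. The same holds for $I_2$. Thus $\mu$ is supported at $0$, and $\mu=0$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:index}}\label{s:cvx}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) We have $p_z=k(z+t\zb)^{k-1}$ and $p_{\zb}=tp_z$, while $|z+t\zb|\ge(t-1)|z|$. The derivatives of $f-p$ are $o(|z|^{k-1})$. So $f\ne0$ and $|f_{\zb}|>|f_z|$ for small $z\ne0$.

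Apply Lemma~\ref{lem:key} on $\{|z|\le r\}$ with $F=f$ and $U=\C\setminus\{0\}$. A measure annihilating the polynomials in $z$ and $f$ is supported at $0$, and hence is zero. Thus the polynomials are dense in $C(X_r)$.

(ii) Here $q=(1+t\xi)^k$ has no critical point in $\Db$. By \eqref{eq:index} the index is $k-1\ge1$, and Theorem~\ref{thm:pos} applies.

(iii) Write $z=x+iy$, and put $g_\pm=2x\pm iy|z|^2$ and $f_\pm=g_\pm^k$. Then $f_\pm=(z+\zb)^k+O(|z|^{k+2})$. The function $g_\pm$ vanishes only at $0$, and $\partial_{\zb}g_\pm(0)=1$. So the CR singularity is isolated, and its index is $\pm(k-1)$. Theorem~\ref{thm:pos} applies to $f_+$. The Jacobian of $g_-$ is $-2(x^2+3y^2)$, so the proof of (i) applies to $f_-$.
\end{proof}

\begin{remark}
The preimage of $S_t$ under the proper map $(z,u)\mapsto(z,u^k)$ is the union of the $k$ planes $u=e^{2\pi il/k}(z+t\zb)$. This union is therefore locally polynomially convex for all $t>1$. For $k=3$ these are, up to a linear map, the three planes studied in \cite{G}.
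\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Necessity of $j\le0$ follows from Theorem~\ref{thm:pos}. In case (b), sufficiency follows from Result~\ref{res:flat} and Theorem~\ref{thm:stab}.

\smallskip\noindent\emph{Sufficiency in case (a).}
Let $k\le4$ and $j\le0$. Let $A$ be the closure in $C(\Db)$ of the polynomials in $z$ and $p$. By Theorem~\ref{thm:stab}, it suffices to prove that $A=C(\Db)$.

By \eqref{eq:index}, $N\ge(k-1)/2$. So $q'$ has at most one zero outside $\Db$, and Proposition~\ref{prop:sector} applies. It is now enough to find a function $\rho^s\Phi(\theta)\in A$, $s>0$, such that $\Phi$ exposes some point of the circle. Indeed, Lemma~\ref{lem:cut} then confines every measure annihilating $A$ to a proper sector, where it must vanish.

Let $n$ be the largest number of zeros in $\D$, with multiplicity, of any $q-c$ with $c\in\C$. Since $N\ge1$, we have $n\ge2$. This maximum is attained on an open set of values $c$, and hence at some $c\notin q(\T)$.

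For any such $c$, the polynomial $p-cz^k$ is a constant times a product of $k$ factors of the form $\zb-az$ or $z$. The $n$ factors with $|a|<1$ have strictly decreasing argument along $\T$. The other $k-n$ have strictly increasing argument. Each argument changes by $\pi$ in absolute value as $\theta$ increases by $\pi$. Let $\psi(\theta)$ be a continuous argument of $\Phi(\theta)=e^{ik\theta}(\cur(\theta)-c)$. Then
\begin{equation}\label{eq:var}
\psi(\theta+\pi)-\psi(\theta)=(k-2n)\pi,\qquad
\int_0^\pi\max(\psi',0)\,d\theta<\pi\max(k-n,1).
\end{equation}

\smallskip\noindent\textbf{Case I: $n\ge k-1$.}
As $n\ge2$, we have $k-2n<0$, so $\psi$ takes every value modulo $2\pi$. By \eqref{eq:var}, the values modulo $2\pi$ taken at points where $\psi'\ge0$ form a set of measure less than $2\pi$. Any other value gives a point exposed by $\Phi$. Since $\rho^k\Phi=p-cz^k\in A$, we are done.

\smallskip\noindent\textbf{Case II: $k=4$ and $n=2$.}
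This is the only remaining case, and here $N\ge2$. If $a\in\D$ is a critical point of $q$, then $q-q(a)$ has a double zero at $a$ and no other zero in $\Db$. Otherwise some nearby value would have three preimages in $\D$. So there are two distinct critical points $a_1,a_2\in\D$, and
\[
q-q(a_i)=q_i^2\qquad(i=1,2),
\]
where $q_i$ is holomorphic near $\Db$ and its only zero is a simple zero at $a_i$.

Put $P_i=p-q(a_i)z^4$ and $Q_i=z^2q_i(\zb/z)$, so that $Q_i^2=P_i$. Apply \eqref{eq:var} with $c=q(a_i)$. It shows that $\arg P_i(e^{i\theta})$ has period $\pi$ and oscillation less than $2\pi$. Thus $P_i$ takes its values in a closed sector of opening less than $2\pi$. By Mergelyan's theorem, a branch of $P_i^\eps$ lies in $A$ for each $\eps>0$. In particular $Q_i\in A$.

The values of $Q_1$ lie in a closed sector of opening less than $\pi$. Let $\gamma$ be the unit vector on its bisector. For $\tau>0$, the function $Q_1+\tau\gamma$ is invertible in $A$, and $|Q_1+\tau\gamma|\ge|Q_1|$. Letting $\tau\downarrow0$ in
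\[
\frac{Q_2-q_2(a_1)z^2}{Q_1+\tau\gamma}\,P_1^\eps,
\]
we obtain by uniform convergence
\[
\lambda(e^{-2i\theta})\,P_1^\eps\in A,\qquad\text{where}\quad\lambda=\frac{q_2-q_2(a_1)}{q_1}.
\]
The function $\lambda$ is holomorphic near $\Db$ and is not identically zero. From $2q_2q_2'=q'$ and $q_2(a_1)\ne0$ we get $q_2'(a_1)=0$. Hence $\lambda(a_1)=0$, and $\lambda$ is not constant.

By Hopf's lemma, $\xi\lambda'(\xi)/\lambda(\xi)>0$ at each $\xi\in\T$ where $|\lambda|$ is maximal. So the curve $\Lambda(\theta)=\lambda(e^{-2i\theta})$ passes clockwise through each point of maximal modulus, perpendicularly to the radius. Let $\Lambda(\theta^*)$ be such a point, and put $c=(1-\eta)\Lambda(\theta^*)$. For small $\eta>0$, the function $\Lambda-c$ exposes $\theta^*$. For small $\eps$, the element $(\Lambda-c)P_1^\eps$ of $A$ is then of the required form, with $s=4\eps$.

\smallskip\noindent\emph{The examples for $k\ge5$.}
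Let $m=k-3$ and $q=\xi^m(1+t\xi)^3$. Then
\[
q'=\xi^{m-1}(1+t\xi)^2(m+kt\xi).
\]
For $m/k<t<1$ the singularity is nonparabolic with $N=m$, so its index is $5-k$. With $\sigma=2\theta-\pi$ we have
\[
(-1)^m\cur=|1-te^{-i\sigma}|^3e^{i\psi(\sigma)},\qquad\psi(\sigma)=3\arg(1-te^{-i\sigma})-m\sigma .
\]
The modulus is even in $\sigma$. The function $\psi$ is odd, and it is concave on $[0,\pi]$ because
\begin{equation}\label{eq:arg}
\frac{d}{d\sigma}\arg(1-te^{-i\sigma})=\frac12\Big(\frac{1-t^2}{|1-te^{-i\sigma}|^2}-1\Big).
\end{equation}
Also $\psi(\arccos t)=3\arcsin t-m\arccos t$, which exceeds $\pi$ for $t$ near $1$. So there is $\sigma_0$ with $\psi(\sigma_0)=\pi$ and $\psi'>0$ on $[-\sigma_0,\sigma_0]$. On the corresponding interval $[\theta_1,\theta_2]$, the curve $\cur$ is a positively oriented Jordan curve. It is smooth except for one corner, which is not a cusp.

Let $H$ map $\D$ conformally onto the interior of this curve, with $H(1)$ the corner. Then $H$ is H\"older continuous on $\Db$ \cite{Po}. Hence $H(e^{is})=\cur(\theta(s))$, where $\theta:[0,2\pi]\to[\theta_1,\theta_2]$ is an increasing H\"older homeomorphism.

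Put $\gamma=(\theta_2-\theta_1)/\pi$. The function $\theta(s)-\gamma(s-\pi)/2$ has equal values at $0$ and $2\pi$. By Privalov's theorem it equals $\im G(e^{is})$ for some $G\in C(\Db)$ holomorphic in $\D$. Define
\[
Z=(1-\zeta)^\gamma e^{G},\qquad W=Z^kH .
\]
These functions are continuous on $\Db$, and $\arg Z(e^{is})=\theta(s)$ for $0<s<2\pi$. Thus $W=p(Z)$ on $\T$. The nonconstant discs $(\eps Z,\eps^kW)$ have their boundaries in $S$ and shrink to $0$. They do not lie in $S$, since $S\setminus\{0\}$ is totally real. So $S$ is not locally polynomially convex at $0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ball}}\label{s:hull}

\begin{proof}[Proof of {\rm(i)}]
Let $n=\lfloor(k-1)/2\rfloor$, so that $t_k=\sin(n\pi/k)$.

\smallskip\noindent\emph{A disc through the origin.}
On $\Db$ we have $|\arg(1+t\xi)|\le\arcsin t<n\pi/k$. So $\varphi(\xi)=(1+t\xi)^{k/n}$ is univalent near $\Db$. Let $\Psi$ map $\D$ conformally onto the exterior of the analytic Jordan curve $\varphi(\T)$, with $\Psi(0)=\infty$. Then $\Psi$ extends conformally across $\T$, and
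\[
\Psi(e^{2is})=\varphi(e^{-2i\theta(s)}),
\]
where $\theta$ is real analytic, $\theta'>0$, and $\theta(s+\pi)=\theta(s)+\pi$. Let $G$ be holomorphic near $\Db$ with $\im G(e^{is})=\theta(s)-s$. Put
\[
Z=\zeta e^{G},\qquad W=Z^k\,\Psi(\zeta^2)^n .
\]
Since $2n<k$, the function $W$ is holomorphic and $Z(0)=W(0)=0$. On $\T$ we have $\bar Z/Z=e^{-2i\theta}$, so $W=(Z+t\bar Z)^k$ there. The harmonic function $\re(\zeta Z'/Z)$ equals $\theta'>0$ on $\T$. Hence $Z'$ has no zeros on $\Db$.

\smallskip\noindent\emph{Deformation.}
Let $\mathcal H$ be the space of functions in $C^{1/2}(\Db)$ that are holomorphic in $\D$. Put $f_0=p$. For small $\eps\ge0$ define, near $(Z,W)\in\mathcal H^2$,
\[
\mathcal F_\eps(Z_1,W_1)=\big((W_1-f_\eps(Z_1))|_\T,\ Z_1(0),\ W_1(0)\big)\in C^{1/2}(\T)\times\C^2 .
\]
Since $f_\eps\to p$ in $C^3$, these maps are $C^1$, and $\mathcal F_\eps\to\mathcal F_0$ in $C^1$ on a ball about $(Z,W)$. Also $\mathcal F_0(Z,W)=0$. We claim that $D\mathcal F_0(Z,W)$ is surjective.

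Write a variation as $(Z'\alpha,\,W'\alpha+\beta)$ with $\alpha,\beta\in\mathcal H$. Prescribing its value at $0$ amounts to prescribing $\alpha(0)$ and $\beta(0)$. Differentiating $W=p(Z)$ along $\T$ gives $\zeta W'=p_z\zeta Z'-p_{\zb}\overline{\zeta Z'}$. So the first component of the derivative is
\[
\beta-a\re(\alpha/\zeta),\qquad a=2p_{\zb}(Z)\,\overline{\zeta Z'} .
\]
The function $a$ has winding number $k-2\ge1$ on $\T$. Thus $a=\lambda\zeta^{k-2}e^Q$ with $\lambda>0$ and $Q\in\mathcal H$. Given $g\in C^{1/2}(\T)$, $\alpha(0)$ and $\beta(0)$, choose $\beta_1\in\mathcal H$ with
\[
\im\beta_1=\lambda\im\big((g-\beta(0))/a\big)\quad\text{on }\T,
\]
and put $\beta=\beta(0)+\zeta^{k-2}e^Q\beta_1$. Then $(\beta-g)/a$ is real on $\T$. Choose $\alpha_1\in\mathcal H$ with $\re\alpha_1=(\beta-g)/a-\re(\alpha(0)/\zeta)$ on $\T$, and put $\alpha=\alpha(0)+\zeta\alpha_1$. Then $\beta-a\re(\alpha/\zeta)=g$, which proves the claim.

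By Result~\ref{res:graves}, for all small $\eps$ the image of $\mathcal F_\eps$ contains a neighbourhood of $0$. So every point near $0\in\C^2$ is the centre of an analytic disc attached to the graph of $f_\eps$ over a fixed compact set. Rescaling gives (i).
\end{proof}

For the remaining parts, write $z=x+iy$ and $t=\cos2\vartheta$ with $0<\vartheta<\pi/4$. Put $\kappa=\tan\vartheta$, $u=(1+t)x$ and $v=\sqrt{1-t^2}\,y$. Then
\begin{equation}\label{eq:uv}
z+t\zb=u+i\kappa v,\qquad\sqrt{1-t^2}\,z=\kappa u+iv .
\end{equation}

\begin{proof}[Proof of {\rm(ii)}]
Let $\ell$ be the least common multiple of $2$ and $k$. Then $t\ge t_k$ means $\ell\vartheta\le\pi/2$. Put
\[
P(z,w)=w^{\ell/k}+\big(-i\sqrt{1-t^2}\,z\big)^\ell .
\]
On $S_t$ we have $P=T_1+T_2$, where $T_1=(u+i\kappa v)^\ell$ and $T_2=(v-i\kappa u)^\ell$.

Suppose that $P=-\tau\le0$ at a point of $S_t\setminus\{0\}$. By symmetry we may assume $|u|\ge|v|$. Then $|\arg T_1|\le\ell\vartheta\le\pi/2$ and $|T_1|\ge|T_2|=|T_1+\tau|$. This forces $\tau=0$ and $|u|=|v|$. If $t>t_k$, then $T_1$ and $T_2$ both have positive real part, which is a contradiction.

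So $P(S_t)$ omits $(-\infty,0)$ for $t\ge t_k$, and $P(S_t\setminus\{0\})$ omits $(-\infty,0]$ for $t>t_k$. In the latter case, homogeneity and compactness show that $P(X_r)$ omits $(-\infty,0)$ for $M_t$ as well, if $r$ is small. The omitted ray is connected and unbounded, so $P(\hull{X_r})$ omits it too. But $P(0,w)=w^{\ell/k}$ takes negative values arbitrarily near the origin.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
By homogeneity it suffices to treat the graph $X$ of $p$ over $\Db$. Put $F(z,w)=w+(1-t^2)^{3/2}z^3$. By \eqref{eq:uv}, on $S_t$,
\[
F=(1+\kappa)\big(\alpha u^3-\beta uv^2+i(\beta u^2v-\alpha v^3)\big),\qquad\alpha=1-\kappa+\kappa^2,\quad\beta=3\kappa .
\]
Here $\alpha\ge\beta$, with equality exactly when $t=\sqrt3/2$. The lines $u=\pm v$ divide $\Db$ into four closed sectors.

Let $x_0=(z_0,w_0)\in\hull X\setminus X$ with $z_0F(x_0)\ne0$. Let $m$ be a Jensen measure for $x_0$ \cite{St}, regarded as a measure on $\Db$. Thus $m$ is a probability measure, $P(x_0)=\int P\,dm$, and $\log|P(x_0)|\le\int\log|P|\,dm$ for all polynomials $P$. In particular $m(\{0\})=0$. We first show that $m$ is carried by one of the four sectors.

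Suppose that $\alpha=\beta$. Then $F$ is a positive multiple of $(u^2-v^2)(u+iv)$. It maps the four sectors onto starlike compact sets that meet only at $0$. In this case put $g=F$ and $K'=\Db$.

Suppose that $\alpha>\beta$. Then
\[
\im\big((1+i)F\big)=(1+\kappa)(u-v)\big(\alpha u^2+(\alpha+\beta)uv+\alpha v^2\big),
\]
where the quadratic factor is positive definite. Also $(1+i)F$ is a positive multiple of $u^3$ on $u=v$. So the restriction of $F$ to $\T$ exposes the direction $u=v>0$. By the symmetries $z\mapsto-z$ and $z\mapsto\zb$, it exposes the other three diagonal directions as well.

The measure $(z-z_0)m$ annihilates the polynomials in $z$ and $p$. By Lemma~\ref{lem:cut}, it is supported in a union $K'$ of four smaller closed sectors that meet only at $0$. If $z_0\notin K'$, then Runge's theorem gives $m(K')=0$. This would make $m$ the point mass at $z_0$ and put $x_0$ in $X$. Hence $z_0\in K'$, and $m$ is carried by $K'$. In this case put $g=z$.

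In both cases, let $g_i$ equal $g$ on the $i$th sector and $0$ on the others. By Mergelyan's theorem, $g_i$ is a uniform limit on $K'$ of polynomials in $g$. Since $g(x_0)\ne0$, we have $\int g_i\,dm\ne0$ for some $i$. Jensen's inequality passes to uniform limits, so $g_i\ne0$ almost everywhere with respect to $m$. Thus $m$ is carried by the $i$th sector, which we call $K_I$, and $m$ is multiplicative on $A_I$.

If $|u|\ge|v|$ on $K_I$, then $p(K_I)$ lies in a sector of opening $6\vartheta\le\pi/2$. So $z+t\zb=p^{1/3}\in A_I$, and $A_I=C(K_I)$. This contradicts $x_0\notin X$.

Hence $|v|\ge|u|$ on $K_I$. There $\cur=(1-te^{-i\sigma})^3$ with $|\sigma|\le\arccos t$. The modulus of $\cur$ is even in $\sigma$ and increases strictly with $|\sigma|$. By \eqref{eq:arg}, its argument increases strictly from $-3\arcsin t$ to $3\arcsin t$, and $\pi\le3\arcsin t<3\pi/2$. So $\cur|_I$ has exactly one double point. Its image is a Jordan curve, bounding a domain $R$, with two possibly degenerate arcs attached on the outside.

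Put $h_0=w_0/z_0^3$. By \eqref{eq:div} and multiplicativity, $\int Q(\cur)z^\eps\,dm=Q(h_0)z_0^\eps$ for every polynomial $Q$. Let $\eps\to0$, once as the identity stands and once with $Q=1$ after taking imaginary parts and dividing by $\eps$. This gives
\[
\int Q(\cur)\,dm=Q(h_0),\qquad\int\theta\,dm=\arg z_0 .
\]
The first identity shows that $h_0\in R\cup\cur(I)$.

Suppose that $h_0\in R$. By the Walsh--Lebesgue theorem, the real parts of polynomials are dense among the real continuous functions on $\cur(I)$. So $\cur_*m$ is the harmonic measure of $R$ at $h_0$, which has no atoms. The second identity then reads $\arg z_0=\Theta(h_0)$, where $\Theta$ is the harmonic function on $R$ with boundary values $\theta$.

Thus $\hull X$ is covered by $X$, the set $\{zF=0\}$, and finitely many sets of the forms $\{w/z^3\in\cur(I)\}$ and $\{\arg z=\Theta(w/z^3)\}$. All of these have measure zero.
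\end{proof}

\begin{remark}\label{rem:crit}
At $t=t_k$ the answer depends on the remainder in \eqref{eq:M}. Choose $s_n\uparrow t_k$. By the proof of (i), the hull of the part of $S_{s_n}$ over a sufficiently wide annulus contains a ball about $0$, and this property is invariant under scaling. Place such annuli so that they shrink to $0$ and are separated by dyadic annuli. Let $\tau(\rho)$ equal $s_n$ on the $n$th annulus, and interpolate so that $\rho^l\tau^{(l)}(\rho)\to0$ for $1\le l\le k$. Then $f=(z+\tau(|z|)\zb)^k$ defines a $C^k$ surface $M_{t_k}$ all of whose local hulls contain a ball about $0$.
\end{remark}

\section{Questions}\label{s:q}

Our results do not give a complete criterion at nonparabolic points of order $k\ge5$ and nonpositive index, nor at parabolic points of nonpositive index. We close with two specific questions.

\begin{question}
Let $k\ge5$. Is every nonparabolic singularity of index $1-k$ or $3-k$ locally polynomially convex?
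\end{question}

\noindent These are the two possible indices below that of the examples in Theorem~\ref{thm:index}. Proposition~\ref{prop:sector} applies to both, so it would be enough to confine the annihilating measures to a proper sector.

\begin{question}
Does the converse of Theorem~\ref{thm:stab} hold for every $k$?
\end{question}

\noindent By Theorem~\ref{thm:index}, it holds when $k\le4$ and when $p$ is real valued.

\end{document}
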